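\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{mtheorem}[equation]{}
\newtheorem{stheorem}{}[equation]
\theoremstyle{definition}
\newtheorem{mdefinition}[equation]{}

\title[Degenerations of del Pezzo surfaces]
{A short proof of Prokhorov's theorem on degenerations of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\begin{mdefinition}
Let $X$ be a del Pezzo surface with quotient singularities which is the special
fiber of a $\QQ$-Gorenstein family of smooth surfaces. The study of such surfaces
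goes back to Manetti \cite{Manetti}, and those with Picard number $\rho(X)=1$ were
classified by Hacking and Prokhorov \cite{HP}. For arbitrary $\rho(X)$, Prokhorov
bounded the number $\s(X)$ of singular points of $X$ that are not Du Val.
The purpose of this note is to give a short proof of his result.
\end{mdefinition}

\begin{mtheorem}{\bf Theorem \cite[Th.~1.2]{P}.}\label{main}
For a del Pezzo surface $X$ with quotient singularities that has a
$\QQ$-Gorenstein smoothing, the following hold:
\begin{enumerate}
\item $\s(X)\le \rho(X)+2$;
\item in the case $\s(X)=\rho(X)+2$, the surface $X$ is toric;
\item in the case $\s(X)=\rho(X)+1$, the group $\CC^*$ acts effectively on $X$.
\end{enumerate}
\end{mtheorem}

The smoothing is used only to obtain the inequality \eqref{eq-hyp} below,
so we prove a somewhat more general statement.

\begin{mtheorem}{\bf Theorem.}\label{general}
Let $X$ be a projective surface with quotient singularities.
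Suppose that $-K_X$ is nef and big and that
\begin{equation}\label{eq-hyp}
\dim|-K_X|\ge K_X^2 .
\end{equation}
Then $X$ carries an effective action of a torus $(\CC^*)^r$ with
$\s(X)-\rho(X)\le r\le 2$.
\end{mtheorem}

\begin{mdefinition}
We keep the plan of \cite{P}: find a $1$-complement, that is, a divisor
$B\in|-K_X|$ with $(X,B)$ log canonical, and count its components.
In \cite{P} the complement is constructed by means of the log minimal model
program, extension of complements, local results on contractions of surfaces with
T-singularities, and a separate study of Du Val points of types D and E.
The torus comes from another run of the minimal model program and a list of its
outputs.

None of this is needed here. The point is that \eqref{eq-hyp} forces a moving
component of the anticanonical system of the minimal resolution to meet the
exceptional locus in two \emph{distinct} points; see \eqref{eq-key}. It therefore
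closes up a loop of curves, and by Riemann--Roch this loop is the whole
anticanonical divisor. Linear relations among the components of the loop then give
vector fields, and these generate the torus. The three assertions of
Theorem \ref{main} are obtained at once.
\end{mdefinition}

\begin{mdefinition}
The closest earlier arguments are the proofs of \cite[Th.~5.1, 7.1]{HP} for
$\rho(X)=1$. They already use the moving part of the anticanonical system and the
connectedness of its members. The estimate \eqref{eq-key} and the resulting proof
of Theorem \ref{th-cycle} appear to be new. The facts in
Section \ref{section-prelim} are standard. Proposition \ref{prop-torus} is also known:
see \cite[Prop.~2.6]{GHK}, where toric models are used, and \cite[\S\S2--3]{F}.
Its proof below rests on the identification of logarithmic vector fields with
logarithmic forms, familiar from the deformation theory of anticanonical pairs.
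For more general criteria of this kind see \cite{Sh}, \cite{BMSZ}, \cite{N}.
In other directions, Z\'u\~niga \cite{Z} has recently constructed $1$-complements on
degenerations of Hirzebruch surfaces, and Moraga and Z\'u\~niga \cite{MZ} have studied
toric degenerations of the surfaces in Theorem \ref{main}.
Our proof does not rely on any of these works.
\end{mdefinition}

\section{Preliminaries}\label{section-prelim}

\begin{mdefinition}
The ground field is $\CC$. A \emph{del Pezzo surface} is a normal projective surface
with ample anticanonical divisor. A \emph{cycle} on a smooth surface is a connected
reduced simple normal crossing divisor whose components are smooth rational curves,
each meeting the union of the others in exactly two points.
\end{mdefinition}

\begin{mdefinition}{\bf Smoothings.}
A \emph{$\QQ$-Gorenstein smoothing} of $X$ is a flat proper family
$\mathcal X\to (S\ni 0)$ over a smooth curve germ such that $\mathcal X_0=X$,
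the general fiber is smooth, and $K_{\mathcal X}$ is $\QQ$-Cartier.

\begin{stheorem}{\bf Lemma (cf.\ \cite{HP}).}\label{lemma-smoothing}
A surface $X$ as in Theorem \textup{\ref{main}} satisfies \eqref{eq-hyp}.
\end{stheorem}

\begin{proof}
The sheaf $\mathscr F=\OOO_{\mathcal X}(-K_{\mathcal X})$ is reflexive. So it is flat
over $S$ and $\mathscr F|_X$ is torsion free. As $\mathscr F|_X$ agrees with
$\OOO_X(-K_X)$ on the smooth locus, it is a subsheaf of $\OOO_X(-K_X)$. A nearby fiber
$\mathcal X_t$ is a smooth del Pezzo surface of degree $K_X^2$. By semicontinuity,
\[
h^0(-K_X)\ge h^0(\mathscr F|_X)\ge h^0(-K_{\mathcal X_t})=K_X^2+1. \qedhere
\]
\end{proof}
\end{mdefinition}

\begin{mdefinition}{\bf The minimal resolution.}\label{resolution}
From here to the end of Section \ref{section-torus}, $X$ is a surface as in
Theorem \ref{general} and $\pi\colon Y\to X$ is its minimal resolution. Write
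\[
-K_Y=L+\Delta,\qquad L:=-\pi^*K_X .
\]
Then $L$ is nef and $L\cdot(-K_Y)=L^2=K_X^2>0$.
We recall the basic properties of quotient singularities \cite[Ch.~4, 5]{KM}.
They are rational and $\QQ$-factorial. The coefficients of the exceptional
$\QQ$-divisor $\Delta$ lie in $[0,1)$, and $\pi(\Supp\Delta)$ is exactly the set of
non-Du Val points. Rationality of the singularities and Kawamata--Viehweg vanishing give
\[
h^i(\OOO_Y)=h^i(\OOO_X)=0,\qquad i=1,\,2.
\]

If a rational $2$-form has divisor $-B$ on $X$, then its divisor on $Y$ is
$-(\pi^*B+\Delta)$. Since $\Delta\ge 0$, this identifies the two anticanonical systems:
\[
|-K_Y|=\{\pi^*B+\Delta \mid B\in|-K_X|\}.
\]
In particular, $\dim|-K_Y|\ge L^2$, and $D\ge\Delta$ for every $D\in|-K_Y|$.
\end{mdefinition}

\begin{mtheorem}{\bf Lemma.}\label{lemma-connected}
Let $-K_Y\sim A+R$, where $A$ and $R$ are nonzero effective divisors,
possibly with common components.
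\begin{enumerate}
\item\label{conn-1} We have $A\cdot R\ge 2$.
\item\label{conn-2} If $A$ is prime, then $A\simeq\PP^1$, $A\cdot R=2$,
and $\Supp R$ is connected.
\end{enumerate}
\end{mtheorem}

\begin{proof}
We have $h^0(-R)=0$ and $h^2(-R)=h^0(-A)=0$. Riemann--Roch gives
$0\ge\chi(\OOO_Y(-R))=1-\frac12A\cdot R$, which is \eqref{conn-1}.
If $A$ is prime, then $2p_a(A)-2=-A\cdot R\le-2$, so $A\simeq\PP^1$ and $A\cdot R=2$.
Suppose that $R=R'+R''$ with $R',R''>0$ disjoint. Then \eqref{conn-1} gives
$A\cdot R'=(A+R'')\cdot R'\ge2$, and likewise $A\cdot R''\ge 2$.
This contradicts $A\cdot R=2$.
\end{proof}

\section{Existence of anticanonical cycles}

\begin{mtheorem}{\bf Theorem.}\label{th-cycle}
If $\s(X)\ge1$, then $|-K_Y|$ contains a cycle.
\end{mtheorem}

\begin{proof}
Let $|M|$ and $F$ be the moving and the fixed part of $|-K_Y|$.
By \ref{resolution}, $M\neq0$ and $F\ge\Delta\neq 0$. By Bertini's theorem, either
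a general member of $|M|$ is a prime divisor, or $|M|$ is composed with a pencil whose
general member is prime. In the latter case the base of the pencil is $\PP^1$, because
$h^1(\OOO_Y)=0$, so $|M|$ comes from a linear system of some degree $k$ on $\PP^1$.
In both cases there are an integer $k\ge1$ and a prime divisor $C$ with $C^2\ge 0$ such that
\[
M\sim kC,\qquad \dim|M|\le k\dim|C|.
\]

Put $R:=(k-1)C+F$, so that $-K_Y\sim C+R$. By Lemma \ref{lemma-connected},
$C\simeq\PP^1$ and $\Supp R$ is connected. Since $h^1(\OOO_Y)=0$, the sequence
\[
0\longrightarrow\OOO_Y\longrightarrow\OOO_Y(C)\longrightarrow
\OOO_{\PP^1}(C^2)\longrightarrow0
\]
shows that $|C|$ is base point free of dimension $C^2+1$.
By adjunction, $-K_Y\cdot C=C^2+2$. As $L$ is nef, we obtain
\begin{equation}\label{eq-key}
\begin{split}
k(C^2+1)\ \ge\ \dim|-K_Y|\ \ge\ L^2\ &=\ L\cdot(kC+F)\\
&\ge\ kL\cdot C\ =\ k(C^2+2-\Delta\cdot C).
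\end{split}
\end{equation}
Hence $\Delta\cdot C\ge1$.

Now keep $R$ fixed and replace $C$ by a general member of $|C|$. Then $C$ meets
$\Supp R$ transversally and only at smooth points of $\Supp R$. We have $\Delta\le R$, and
the coefficients of $\Delta$ are less than $1$. So each intersection point contributes
less than $1$ to $\Delta\cdot C$. Therefore $C$ meets $\Supp R$ in two distinct points
$P$ and $Q$.

We claim that $D:=C+R$ is a cycle. As $\Supp R$ is connected, there is a sequence
$C_1,\dots,C_l$ of components of $R$ with $P\in C_1$, $Q\in C_l$, in which consecutive
terms meet. Take a shortest one and put
\[
A:=C+C_1+\dots+C_l .
\]
By minimality, $A$ is reduced, $A\le D$, and every component $Z$ of $A$ meets $A-Z$ in at
least two distinct points. On the other hand, $Z\cdot(D-Z)=2$ by
Lemma \ref{lemma-connected}\eqref{conn-2}. Thus
\[
Z\cdot(D-A)=2-Z\cdot(A-Z)\le0 .
\]
Summing over $Z$ we get $A\cdot(D-A)\le 0$, so $D=A$ by
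Lemma \ref{lemma-connected}\eqref{conn-1}. Finally, the equality $Z\cdot(D-Z)=2$ shows that
$Z$ meets $D-Z$ in exactly two points, each with local intersection number $1$.
So $D$ is a cycle.
\end{proof}

For such a cycle we have $K_Y+D=\pi^*(K_X+\pi_*D)$, so $\pi_*D$ is a $1$-complement.
This recovers \cite[Th.~4.1]{P} in the non-Gorenstein case.

\section{Torus actions}\label{section-torus}

Let $D=D_1+\dots+D_n\in|-K_Y|$ be a cycle, with components numbered in cyclic order
modulo $n$. Let $G$ be the identity component of the group of automorphisms of $Y$
preserving $D$, and put
\[
\Lambda:=\Bigl\{(a_1,\dots,a_n)\in\CC^n\ \Bigm|\
\sum a_i[D_i]=0\ \text{ in } H^2(Y,\CC)\Bigr\}.
\]

\begin{mtheorem}{\bf Proposition (cf.\ \cite{GHK}, \cite{F}).}\label{prop-torus}
The algebraic group $G$ is a torus, and $\dim G=\dim\Lambda\le2$.
\end{mtheorem}

\begin{proof}
The Lie algebra of $G$ is the space $H^0(T_Y(-\log D))$ of vector fields tangent to $D$.
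Let $\omega$ be a $2$-form with divisor $-D$. It trivializes $\bigwedge^2\Omega^1_Y(\log D)$,
so contraction $v\mapsto\iota_v\omega$ is an isomorphism
$T_Y(-\log D)\simeq\Omega_Y^1(\log D)$. Consider the residue sequence
\[
0\longrightarrow\Omega^1_Y\longrightarrow\Omega^1_Y(\log D)\longrightarrow
\bigoplus\OOO_{D_i}\longrightarrow0 .
\]
Here $h^0(\Omega_Y^1)=h^1(\OOO_Y)=0$. Up to a nonzero constant, the connecting
homomorphism sends $(a_i)$ to $\sum a_i[D_i]\in H^1(\Omega^1_Y)\subset H^2(Y,\CC)$.
So taking the residues of $\iota_v\omega$ gives an isomorphism
\[
\Lie G\simeq\Lambda .
\]
Intersecting a relation $(a_i)\in\Lambda$ with $D_i$ gives
\[
a_{i-1}+a_iD_i^2+a_{i+1}=0 .
\]
Hence an element of $\Lambda$ is determined by $a_1$ and $a_2$.

Being connected, $G$ preserves every $D_i$ and fixes a node $P\in D_1\cap D_2$. Its action
on the tangent lines $T_PD_2$ and $T_PD_1$ defines a homomorphism
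$\tau\colon G\to(\CC^*)^2$. Choose coordinates at $P$ with $D_1=\{x=0\}$ and
$D_2=\{y=0\}$. For $v\in\Lie G$ write
\[
\omega=u\,\frac{dx\wedge dy}{xy},\qquad
v=\alpha\, x\partial_x+\beta\, y\partial_y,\qquad
\iota_v\omega=u\Bigl(\alpha\frac{dy}{y}-\beta\frac{dx}{x}\Bigr),
\]
where $u$, $\alpha$, $\beta$ are regular at $P$ and $\omega$ is scaled so that $u(P)=1$.
If $(a_i)$ are the residues of $\iota_v\omega$, then
\[
d\tau(v)=(\alpha(P),\beta(P))=(a_2,-a_1).
\]
Thus $d\tau$ is injective. So $G$ is a connected finite cover of a subtorus of
$(\CC^*)^2$, and hence is itself a torus of dimension at most $2$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \textup{\ref{general}}]
If $\s(X)=0$, take $r=0$. Otherwise let $D\in|-K_Y|$ be a cycle given by
Theorem \ref{th-cycle}, and write $\pi_*D=B_1+\dots+B_m$ with $B_j$ prime.
Here $m\ge1$, since $-K_X$ is big. Deleting the $m$ non-exceptional components from $D$ leaves
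at most $m$ chains of curves, and $\pi$ maps each chain to a point. Since $\Delta\le D$,
every non-Du Val point arises in this way. So $m\ge\s(X)$.

The $\QQ$-divisors $\pi^*B_j$ are linearly independent. They are effective with sum
$D-\Delta$, so they are supported on $D$. Their classes lie in the span of $\pi^*\Pic(X)$,
which has dimension $\rho(X)$. Therefore
\[
\dim\Lambda\ge m-\rho(X)\ge\s(X)-\rho(X).
\]
By Proposition \ref{prop-torus}, $G\simeq(\CC^*)^r$ with $\s(X)-\rho(X)\le r\le2$.
An action of a connected algebraic group on $Y$ descends along any proper morphism
$\pi\colon Y\to X$ with $\pi_*\OOO_Y=\OOO_X$ (Blanchard's lemma, \cite[Prop.~4.2.1]{BSU}).
So $G$ acts on $X$, and the action is effective because $\pi$ is birational.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By Lemma \ref{lemma-smoothing}, Theorem \ref{general} applies, so $\s(X)-\rho(X)\le 2$.
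If equality holds, then $r=2$, and a normal surface with an effective action of
$(\CC^*)^2$ is toric. If $\s(X)=\rho(X)+1$, then $r\ge1$, and we restrict the action
to a subgroup $\CC^*$.
\end{proof}

\section{Examples}

The following examples are not used in the proof. They show that \eqref{eq-hyp} is weaker
than smoothability, and that in Theorem \ref{th-cycle} it cannot be relaxed to
$\dim|-K_X|>0$.

\begin{mdefinition}{\bf Example.}
For $X=\PP(1,1,e)$ with $e\ge3$ we have $\dim|-K_X|=e+5$ and $K_X^2=e+4+4/e$.
So \eqref{eq-hyp} holds for all $e\ge4$. For $e\ge5$ the number $K_X^2$ is not an
integer, and $X$ has no $\QQ$-Gorenstein smoothing.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}
Let $\Sigma$ be the negative section of the Hirzebruch surface $\FF_2$, and let
$F_1$, $F_2$, $F_3$ be distinct fibers. On each $F_i$ blow up the point
$\Sigma\cap F_i$, with exceptional curve $E_i$, and two further points. On the resulting
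surface $Y$ the strict transforms satisfy $\Sigma^2=-5$ and $F_i^2=-3$. Let $X$ be obtained by
contracting these four disjoint curves. If $\Phi$ is a general fiber, then
\[
-K_Y\sim2\Sigma+\sum(2E_i+F_i)+\Phi,\qquad
L\equiv\tfrac75\Sigma+\sum\bigl(2E_i+\tfrac23F_i\bigr)+\Phi .
\]
We find $L^2=9/5$ and $L\cdot E_i=1/15$, and it follows that $L$ is positive on every
curve that is not contracted. So $X$ is a del Pezzo surface. Removing curves of negative degree
from $-K_Y$ one after another, in the order $\Sigma$, $F_i$, $E_i$, $\Sigma$, $E_i$, shows
that the moving part of $|-K_Y|$ is $|\Phi|$. Thus $\dim|-K_X|=1$, and every member of
$|-K_Y|$ contains $2\Sigma$. In particular, no member is a cycle.
\end{mdefinition}

\end{document}
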